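\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On the optimal probability of extracting common random symbols from correlated sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds a uniformly random string over an alphabet of size $s$, and Bob holds a copy in which every symbol has been resampled with probability $\eps$. With no communication, each must output $k$ uniformly random symbols, and they want their outputs to coincide. Chan, Mossel and Neeman showed that the success probability is at most $(1-\eps)^k(1+\delta(s))^k$, where $\delta(s)\to0$ as $s\to\infty$. They asked for a nearly optimal protocol, and whether it can be optimal to output the first $k$ symbols.

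We show that the best success probability has order
\[
 s^{-\theta k}\Big(1+\frac{\eps k}{s}\Big)^{-(1-\theta)/2},
 \qquad\text{where}\quad
 \theta=\log_{s-1}\frac{s-\eps}{s-(s-1)\eps}
\]
for $s\ge3$, and $\theta=\eps/(2-\eps)$ for $s=2$. The upper bound holds with an absolute constant for all $s$, $k$ and $\eps$. The lower bound holds with an absolute constant after $k$ is replaced by $k+1$. It follows that, for $\eps$ bounded away from $1$, outputting the first $k$ symbols is optimal up to a constant factor exactly when $k=O(s/\eps)$.

The upper bound improves on hypercontractivity by a power of $k$, and appears to be new even for $s=2$. Its main ingredient is an $L_r$ version of the inequality in Talagrand's convolution conjecture.
\end{abstract}

\section{Introduction}

Let $s\ge2$ and $0<\eps<1$, and write $[s]=\{0,\dots,s-1\}$. Take $X$ uniform in $[s]^n$, and form $Y$ by replacing each coordinate of $X$, independently with probability $\eps$, by a fresh uniform symbol. The law of $(X,Y)$ is denoted by $\P_\eps$. In non-interactive correlation distillation (NICD), Alice sees $X$, Bob sees $Y$, and each outputs a uniformly distributed element of $[s]^k$. The problem is to make the two outputs equal as often as possible, with $n$ as large as the parties wish.

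The \emph{trivial protocol} outputs the first $k$ symbols. It succeeds with probability $\kappa^k$, where
\[
 \kappa=1-\eps+\eps/s .
\]

\subsection{Motivation and related work}

Bogdanov and Mossel~\cite{BM} studied the case $s=2$, motivated in part by the extraction of identification strings from noisy hardware. They proved the upper bound $2^{-k\eps/(2-\eps)}$ by hypercontractivity. For large $k$, their protocol based on Hamming balls comes within a factor $O(\sqrt{\eps k})$ of this bound.

Chan, Mossel and Neeman~\cite{CMN} considered larger alphabets. Their main theorem implies that for every $\delta>0$ and all sufficiently large $s$, no protocol succeeds with probability more than $(1-\eps)^ke^{\delta k}$. They also found that Hamming balls in the central limit regime do badly for large $s$. They asked for a protocol that is optimal up to a factor $2^{o(k)}$, and suggested that the trivial protocol might be optimal for some fixed $s$ and all large $k$.

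Later work has clarified the exponential order of such problems. Guruswami and Radhakrishnan~\cite{GR} found the optimal exponent for binary sources when communication is allowed, and Zhao~\cite{Zhao} extended the hypercontractive approach to general sources. The strong small-set expansion theorems of Yu, Anantharam and Chen~\cite{YAC} and Yu~\cite{Yu} give optimal exponents on all finite alphabets, attained by products of type classes; see also~\cite[Section~8.6]{YT}. On the binary cube there are dimension-dependent refinements of hypercontractivity~\cite{PS,KS}, and those of~\cite{KS} are tight up to polynomial factors. These results do not determine the polynomial factor in the agreement probability. We know of no earlier dimension-free upper bound that improves on hypercontractivity by an unbounded factor, for any $s$.

Our method comes from another line of work. Talagrand~\cite{Tal} conjectured that noise on the binary cube improves Markov's inequality at level $t$ by a factor $\sqrt{\ln t}$. The Gaussian analogue was proved by Eldan and Lee~\cite{EL} and Lehec~\cite{Leh}. After work of Chen~\cite{Chen} and of Xiang and Zhang~\cite{XZ}, the conjecture was proved by Lu, Guo and Fang~\cite{LGF}. Shaposhnikov~\cite{Sha} found a short martingale proof, and Marsh~\cite{Mar} extended the result to finite alphabets, with constants depending on the alphabet. Section~\ref{sec:anti} builds directly on Shaposhnikov's argument.

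\subsection{Our results}

Define
\begin{equation}\label{eq:theta}
 \theta=\frac{1}{\ln(s-1)}\ln\frac{s-\eps}{s-(s-1)\eps}\quad(s\ge3),
 \qquad \theta=\frac{\eps}{2-\eps}\quad(s=2),
\end{equation}
and
\[
 \Phi(k)=s^{-\theta k}\Big(1+\frac{\eps k}{s}\Big)^{-(1-\theta)/2}.
\]
We prove that for all $s$, $k$ and $\eps$, the optimal agreement probability lies between $c\,\Phi(k+1)$ and $C\,\Phi(k)$, where $c,C>0$ are absolute constants. In particular it is $\Theta(\Phi(k))$ for each fixed $\eps$, uniformly in $s$ and $k$, and also for each fixed $s$, uniformly in $\eps$ and $k$. For $s=2$ it is
\[
 \Theta\Big((1+\eps k)^{-\frac{1-\eps}{2-\eps}}\;2^{-\frac{k\eps}{2-\eps}}\Big),
\]
which closes the gap in~\cite{BM}.

The factor $s^{-\theta k}$ is what the hypercontractive inequality used in~\cite{CMN} gives when its optimal exponent is computed exactly. That this is the correct exponential order is in line with the general theory cited above. Our contribution is the second factor of $\Phi$, above all in the upper bound, together with the uniformity in the parameters.

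Both questions of~\cite{CMN} are answered as a result. For $s\ge3$, a protocol built from Hamming spheres of radius $n/s$ is optimal up to a constant factor. The trivial protocol is optimal up to a constant factor while $k=O(s/\eps)$, but for every fixed $s$ and $\eps$ it loses a factor exponential in $k$.

We do not determine the exact asymptotic constant. We also do not know whether the lower bound for protocols holds with $\Phi(k)$ in place of $\Phi(k+1)$. This distinction matters only when $\eps\to1$ and $s\to\infty$ together.

\section{Definitions and results}

A \emph{protocol} is a pair of functions $f,g:[s]^n\to[s]^*$, and its agreement probability is $\P_\eps(f(X)=g(Y))$. It has \emph{min-entropy at least $k$} if $\P(f(X)=z)\le s^{-k}$ and $\P(g(Y)=z)\le s^{-k}$ for every $z$. Our upper bound assumes only this condition, while the protocols that we construct have exactly uniform outputs.

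\begin{definition}
For an integer $k\ge1$, let $P^*(k)$ be the supremum of the agreement probability over all $n$ and all protocols of min-entropy at least $k$. For a nonempty set $A\subset[s]^n$, let
\[
 \Lambda(A)=\P_\eps(Y\in A\mid X\in A).
\]
\end{definition}

Throughout, $\P(A)$, $\E$ and $\|\cdot\|_p$ refer to the uniform measure, and
\[
 \rho=1-\eps,\qquad \tau=\sqrt\rho,\qquad m=s-1 .
\]
For $u:[s]\to\R$ and $0<\sigma<1$, let $S_\sigma u=\sigma u+(1-\sigma)\E u$, and let $T_\sigma=S_\sigma^{\otimes n}$. These operators are self-adjoint, and $T_\tau^2=T_\rho$. Thus
\begin{equation}\label{eq:noise}
 \P_\eps(X\in A,\,Y\in B)=\E\,1_AT_\rho1_B=\E\,(T_\tau1_A)(T_\tau1_B).
\end{equation}

\subsection{Protocols and sets}

As in~\cite{BM,CMN}, the problem for protocols is equivalent, up to constants, to the problem of maximizing $\Lambda(A)$. The first direction is taken from those papers.

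\begin{theorem}\label{thm:toset}
For every protocol $f,g$ of min-entropy at least $k$, there is a set $A$ with $0<\P(A)\le s^{-k}$ and $\P_\eps(f(X)=g(Y))\le\Lambda(A)$.
\end{theorem}

For the other direction we need a version that applies to all sufficiently small sets.

\begin{theorem}\label{thm:toprotocol}
Let $k\ge1$ be an integer, and let $A\subset[s]^n$ satisfy $0<\P(A)\le s^{-k}$.
\begin{enumerate}
\item There is $f:[s]^n\to[s]^k$ such that $f(X)$ is uniform and $\P_\eps(f(X)=f(Y))\ge\Lambda(A)/8$.
\item For some $n'$, there is $f:[s]^{n'}\to[s]^k$ such that $f(X)$ is uniform, both unconditionally and given $f(X)=f(Y)$, and $\P_\eps(f(X)=f(Y))\ge\Lambda(A)/15$.
\end{enumerate}
\end{theorem}

\subsection{The upper bound}

Our main result is the following small-set expansion inequality. We have not tried to optimize the numerical constants.

\begin{theorem}\label{thm:upper}
For all $s\ge2$, $0<\eps<1$ and $n$, and every nonempty $A\subset[s]^n$,
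\[
 \Lambda(A)\le1600\,\Phi(k),\qquad\text{where }k=\log_s\frac1{\P(A)} .
\]
\end{theorem}

The main theorem of~\cite{CMN} is stated in terms of $M_\eps(A)=\ln\Lambda(A)/\ln\P(A)$. It says that $M_\eps(A)\ge(\ln\frac1{1-\eps}-\delta)/\ln s$ once $s$ is large enough. Theorem~\ref{thm:upper} says that for every $s$ and $k>0$,
\[
 M_\eps(A)\ge\theta+\frac{1-\theta}{2}\cdot\frac{\ln(1+\eps k/s)}{k\ln s}-\frac{\ln1600}{k\ln s}.
\]
The next result shows that the first two terms are both sharp.

\subsection{A matching example}

\begin{theorem}\label{thm:lower}
For all $s\ge2$, $0<\eps<1$ and real $k\ge0$, there are $n$ and $A\subset[s]^n$ such that $\P(A)=s^{-k'}$ with $k\le k'\le k+1$, and
\[
 \Lambda(A)\ge\Phi(k')/50 .
\]
If $s\ge3$, one can take $n\le5(k+1)$.
\end{theorem}

Some freedom in $k'$ is necessary. Since $T_\rho$ has norm $\rho$ on functions of mean zero, every set satisfies $\Lambda(A)\le\rho+\P(A)$. For $\rho=s^{-1/2}$ and $k'=1/2$ this bound is $2s^{-1/2}$, whereas $\Phi(1/2)\ge s^{-1/4}/2$ by Lemma~\ref{lem:param} below.

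\subsection{The optimal agreement probability}

To compare $\Phi$ with the trivial protocol, define $\Delta$ by $s^{-\theta}=\kappa e^{\Delta}$.

\begin{lemma}\label{lem:param}
We have $0<\theta\le\eps/(2-\eps)$ and
\[
 \frac{\eps\rho}{4s}\le\Delta\le\ln\frac{s}{s-\eps}\le\frac{2\eps}{s}.
\]
In particular, $s^{-\theta}\ge\kappa\ge\max\{\rho,1/s\}$.
\end{lemma}

\begin{proof}
For $s\ge3$, the definition of $\theta$ reads
\begin{equation}\label{eq:mtheta}
 m^{-\theta}=\frac{1+m\rho}{m+\rho}=\frac{s\kappa}{s-\eps}.
\end{equation}
Since $(z+\rho)(1+z\rho)\ge z(1+\rho)^2$,
\[
 0<\theta\ln m=\int_1^m\frac{(1-\rho^2)\,dz}{(z+\rho)(1+z\rho)}\le\frac{1-\rho}{1+\rho}\ln m .
\]
This proves the first claim. Next, $\Delta=\ln\frac{s}{s-\eps}-\theta\ln\frac{s}{s-1}$, by~\eqref{eq:mtheta} if $s\ge3$ and directly if $s=2$. The upper bounds on $\Delta$ follow, and
\[
 \Delta\ge\int_0^1\Big(\frac{\eps}{s-\eps z}-\frac{\eps}{2-\eps}\cdot\frac1{s-z}\Big)dz
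 =\frac{\eps\rho}{2-\eps}\int_0^1\frac{(s-2z)\,dz}{(s-\eps z)(s-z)}
 \ge\frac{\eps\rho}{4s}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
For all $s\ge2$, $0<\eps<1$ and integers $k\ge1$,
\[
 \frac{\kappa\,\Phi(k)}{1000}\le\frac{\Phi(k+1)}{750}\le P^*(k)\le1600\,\Phi(k).
\]
The lower bound is achieved by a protocol with uniform outputs. If $s\ge3$, it is achieved with $n\le5(k+1)$.
\end{corollary}

\begin{proof}
The function $\Phi$ is decreasing. Hence the upper bound follows from Theorems~\ref{thm:toset} and~\ref{thm:upper}, and the lower bound from Theorems~\ref{thm:toprotocol} and~\ref{thm:lower}. Finally, $\Phi(k+1)/\Phi(k)\ge s^{-\theta}(1+\eps/s)^{-1/2}\ge\kappa\sqrt{2/3}$.
\end{proof}

Substituting the bounds on $\Delta$ gives the comparison with the trivial protocol.

\begin{corollary}
With $x=\eps k/s$,
\[
 \frac{\kappa}{1000}\cdot\frac{e^{(1-\eps)x/4}}{\sqrt{1+x}}\le\frac{P^*(k)}{\kappa^k}\le1600\,e^{2x}.
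\]
Thus, for $\eps$ bounded away from $1$, the trivial protocol is within a bounded factor of optimal if and only if $\eps k/s$ is bounded.
\end{corollary}

\section{Reduction to sets}

\begin{proof}[Proof of Theorem~\ref{thm:toset}]
Let $A_z=f^{-1}(z)$ and $B_z=g^{-1}(z)$, and let $A$ maximize $\Lambda$ among those of these sets that are nonempty. By~\eqref{eq:noise} and two applications of the Cauchy--Schwarz inequality,
\[
 \P_\eps(f(X)=g(Y))\le\sum_z\|T_\tau1_{A_z}\|_2\|T_\tau1_{B_z}\|_2
 \le\Lambda(A)\sum_z\sqrt{\P(A_z)\P(B_z)}\le\Lambda(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toprotocol}]
Identify $[s]$ with $\Z_s$. Put $\mu=\P(A)$ and $L=\lfloor s^{-k}/\mu\rfloor$, so that $1/2\le Ls^k\mu\le1$.

For part 1 we use random translates, as in~\cite{BM,CMN}. Take $N=\lceil1/(4\mu)\rceil\le Ls^k$ independent uniform translates of $A$. Let $B_j$ consist of the points that lie in the $j$th translate and in no other. A random translate contains one of two given points with probability at most $2\mu$. So the expectation of $\sum_j\P_\eps(X,Y\in B_j)$ is at least
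\[
 N\mu\Lambda(A)\big(1-2(N-1)\mu\big)\ge\Lambda(A)/8 .
\]
Fix translates that achieve this value. Assign each $B_j$ to some output $z\in[s]^k$, with at most $L$ sets for each output. Every output has now received at most $L|A|\le s^{n-k}$ points. Distribute the remaining points so that every output receives exactly $s^{n-k}$.

For part 2, let the input consist of a string $x_0\in[s]^k$ and $N=Ls^k$ blocks $x_{z,l}\in[s]^n$, indexed by $z\in[s]^k$ and $1\le l\le L$. If exactly one block $x_{z,l}$ lies in $A$, output $z$. Otherwise output $x_0$.

Given $w\in[s]^k$, add $w$ to $x_0$ and move each block from position $(z,l)$ to position $(z+w,l)$. Applied to both inputs, this map preserves $\P_\eps$ and adds $w$ to both outputs. This proves the two uniformity statements. By~\eqref{eq:noise} and Jensen's inequality, $\P_\eps(X,Y\notin A)\ge(1-\mu)^2\ge(1-1/N)^2$. The agreement probability is therefore at least
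\[
 N\mu\Lambda(A)(1-1/N)^{2(N-1)}\ge\frac{\Lambda(A)}{2e^2}\ge\frac{\Lambda(A)}{15}.\qedhere
\]
\end{proof}

\section{An anti-concentration inequality}\label{sec:anti}

Write $x^{i,b}$ for the string $x$ with its $i$th coordinate replaced by $b$, and $\E_b$ for the average over $b\in[s]$. A \emph{product function} is a positive constant times $\prod_i\phi_i(x_i)$, where each factor $\phi_i:[s]\to\R$ is strictly positive.

\begin{theorem}\label{thm:anti}
Let $r\ge1$ and $0<\eta\le1$. Let $h=\sum_\omega\phi^\omega$ be a finite nonempty sum of product functions on $[s]^n$, and suppose that
\begin{equation}\label{eq:hyp}
 \E_b\bigg[\Big(\frac{h(x^{i,b})}{h(x)}\Big)^{r-1}\frac{\phi_i^\omega(b)}{\phi_i^\omega(x_i)}\bigg]\le\frac1\eta
 \qquad\text{for all }x,i,\omega .
\end{equation}
Then for every $t>0$ and every set $A$ with $\P(A)=s^{-k}$,
\[
 t^r\,\P(A\cap\{h>t\})\le14\sqrt{\frac{r}{1+\eta k}}\;\E h^r .
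\]
\end{theorem}

For $r=1$, $h=T_\rho f$ and $A=\{h>t\}$, this recovers Talagrand's convolution inequality. The plan of the proof is that of Shaposhnikov~\cite{Sha}, who treats $s=2$ and $r=1$. One builds a test function that is nonnegative on a level set and nonpositive off it, bounds its mean from below by a stopped entropy argument, and bounds its weighted mean from above by a second moment.

We need two further ideas. The first is a choice of weights that gives the right dependence on $s$. The second handles $r>1$, where the martingale orthogonality used in~\cite{Sha} is lost and we bound the cross terms by convexity.

A \emph{system of weights of energy at most $V$} is a family of functions $\lambda_i(x,b)\ge0$, $1\le i\le n$, such that $\lambda_i$ depends only on $x_1,\dots,x_i$ and $b$, and
\[
 \sum_i\E_b\lambda_i(x,b)^2\le V\qquad\text{for every }x.
\]
Given such a system, define
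\[
 D_iF(x)=\E_b\,\lambda_i(x,b)\big(F(x)-F(x^{i,b})\big).
\]

\begin{lemma}\label{lem:second}
Under the hypotheses of Theorem~\ref{thm:anti}, for every system of weights of energy at most $V$ and every $B\subset[s]^n$,
\[
 \E\Big[h^r\sum_iD_i1_B\Big]\le\sqrt{2rV/\eta}\;\E h^r .
\]
\end{lemma}

\begin{proof}
Put $\nu=h^r$, $R_i(b)=h(x^{i,b})/h(x)$ and $\bar\lambda_i(x,b)=\lambda_i(x^{i,b},x_i)$. We repeatedly use the fact that
\begin{equation}\label{eq:swap}
 (x,b)\mapsto(x^{i,b},x_i)
\end{equation}
is an involution of $[s]^n\times[s]$, and hence preserves the uniform measure. It shows that for every $F$,
\begin{equation}\label{eq:adjoint}
 \E\,\nu D_iF=\E\,\nu\,\xi_iF,
\end{equation}
where
\[
 \xi_i=\alpha_i-\beta_i,\qquad \alpha_i=\E_b\lambda_i(x,b),\qquad \beta_i=\E_b\bar\lambda_i(x,b)R_i(b)^r .
\]
By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
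 \E\,\nu\Big(\sum_i\xi_i\Big)^2\le\Big(1+\frac r\eta\Big)V\,\E\nu .
\end{equation}

For fixed $x$, choose $\omega$ at random with probability $\phi^\omega(x)/h(x)$. Write $\langle\cdot\rangle$, $\Var$ and $\Cov$ for expectation, variance and covariance over this choice. Let
\[
 a_i(b)=\frac{\phi_i^\omega(b)}{\phi_i^\omega(x_i)},\qquad
 Z_i=\E_b\,\bar\lambda_i(x,b)R_i(b)^{r-1}a_i(b).
\]
Then $\langle a_i(b)\rangle=R_i(b)$, and so $\langle Z_i\rangle=\beta_i$. Because $\phi^\omega$ is a product function, for $i\ne j$ we also have
\[
 \langle a_i(b)a_j(c)\rangle=R_{ij}(b,c):=\frac{h\big((x^{i,b})^{j,c}\big)}{h(x)} .
\]

We first bound the cross terms. Let $i<j$. Neither $\alpha_i$ nor $\bar\lambda_i$ depends on $x_j$. Applying~\eqref{eq:adjoint}, and then~\eqref{eq:swap} in coordinate $j$, gives
\begin{align*}
 \E\,\nu\,\xi_i\xi_j=-\E\,\nu D_j\beta_i
 &=-\E\,\E_c\,\nu(x^{j,c})\bar\lambda_j(x,c)\big(\beta_i(x^{j,c})-\beta_i(x)\big)\\
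 &=-\E\,\nu(x)\,\E_{b,c}\,\bar\lambda_i(x,b)\bar\lambda_j(x,c)\big(R_{ij}(b,c)^r-R_i(b)^rR_j(c)^r\big).
\end{align*}
By the convexity of $z\mapsto z^r$,
\[
 R_{ij}^r-(R_iR_j)^r\ge r(R_iR_j)^{r-1}(R_{ij}-R_iR_j)=r(R_iR_j)^{r-1}\Cov\big(a_i(b),a_j(c)\big).
\]
Since the weights are nonnegative, it follows that
\[
 \E\,\nu\,\xi_i\xi_j\le-r\,\E\,\nu\Cov(Z_i,Z_j).
\]
Now $-\sum_{i\ne j}\Cov(Z_i,Z_j)\le\sum_i\Var Z_i$, because $\Var\sum_iZ_i\ge0$. For the diagonal terms, $\xi_i^2\le\alpha_i^2+\beta_i^2\le\alpha_i^2+r\langle Z_i\rangle^2$. Therefore
\begin{equation}\label{eq:diag}
 \E\,\nu\Big(\sum_i\xi_i\Big)^2\le\sum_i\E\,\nu\big(\alpha_i^2+r\langle Z_i^2\rangle\big).
\end{equation}

We have $\sum_i\alpha_i^2\le V$ at every point. The Cauchy--Schwarz inequality and~\eqref{eq:hyp} give $Z_i^2\le\eta^{-1}\E_b\bar\lambda_i^2R_i^{r-1}a_i$. Hence, using~\eqref{eq:swap} once more,
\[
 \E\,\nu\langle Z_i^2\rangle\le\eta^{-1}\E\,\nu\,\E_b\bar\lambda_i^2R_i^r=\eta^{-1}\E\,\nu\,\E_b\lambda_i^2 .
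\]
Summing over $i$ and substituting in~\eqref{eq:diag} proves~\eqref{eq:goal}.
\end{proof}

To choose the weights we use the logarithmic Sobolev inequality of Diaconis and Saloff-Coste~\cite[Theorem~A.1]{DSC}. For $u:[s]\to[0,\infty)$, it states that
\begin{equation}\label{eq:lsi}
 \E u\ln u-\E u\ln\E u\le L_s\big(\E u-(\E\sqrt u)^2\big),
\end{equation}
where $L_2=2$ and $L_s=\ln(s-1)/(1-2/s)$ for $s\ge3$. In all cases $L_s\le3\ln s$.

\begin{lemma}\label{lem:weights}
If $\P(B)=s^{-\ell}$ with $\ell\ge3$, then there is a system of weights of energy at most $\ell+1$ such that
\[
 \E\sum_iD_i1_B\ge\ell\,\P(B)/7 .
\]
\end{lemma}

\begin{proof}
Let $\mu=\P(B)$, and let $M_i(x)$ be the conditional probability of $B$ given $x_1,\dots,x_i$. Define
\[
 d_i(x,b)=\Big(1-\frac{M_i(x^{i,b})}{M_i(x)}\Big)_+,\qquad e_i(x)=\E_bd_i(x,b)^2\in[0,1],
\]
with $d_i=0$ when $M_i(x)=0$. Let $I_i$ be the indicator of the event $e_1+\dots+e_{i-1}<\ell$, which depends only on $x_1,\dots,x_{i-1}$. Take $\lambda_i=I_id_i$ and put $W=\sum_iI_ie_i$. Then $W\le\ell+1$, which is the required energy bound. Averaging first over $x_{i+1},\dots,x_n$, we find that $\E D_i1_B=\E I_iM_ie_i=\E1_BI_ie_i$. Thus
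\[
 \E\sum_iD_i1_B=\E1_BW .
\]

Let $N$ be the largest $i\le n$ with $I_i=1$. This is a stopping time. If $N<n$ then $W\ge\ell$, so
\begin{equation}\label{eq:stopped}
 \E1_BW\ge\ell\,\P(B\cap\{N<n\}).
\end{equation}
To treat the event $N=n$, fix $x_1,\dots,x_{i-1}$ and regard $M_i$ as a function $u$ of $x_i$. Then
\[
 \E u-(\E\sqrt u)^2=\E_{a,b}\big(\sqrt{u(a)}-\sqrt{u(b)}\big)_+^2
 \le\E_{a,b}\,u(a)\Big(1-\frac{u(b)}{u(a)}\Big)_+^2,
\]
where terms with $u(a)=0$ vanish. The right side is the conditional expectation of $M_ie_i$. Apply~\eqref{eq:lsi}, multiply by $I_i$, take expectations and sum over $i$. Since $\E M_N=\mu$, this gives
\[
 \E\big[M_N\ln(M_N/\mu)-M_N+\mu\big]\le3\ln s\cdot\E1_BW .
\]
The quantity in brackets is always nonnegative. On $B\cap\{N=n\}$ we have $M_N=1$, so there it is at least $\ell\ln s-1\ge\frac12\ell\ln s$. Hence $6\,\E1_BW\ge\ell\,\P(B\cap\{N=n\})$. Adding~\eqref{eq:stopped} completes the proof.
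\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Let $B=\{h>t\}$. We may assume that $B$ is nonempty, and write $\P(B)=s^{-\ell}$. We claim that
\begin{equation}\label{eq:level}
 t^r\P(B)\le14\sqrt{\frac r{1+\eta\ell}}\;\E h^r .
\end{equation}
If $\eta\ell<3$, this follows from Markov's inequality. Otherwise $\ell\ge3$, and we take the weights of Lemma~\ref{lem:weights}. The function $w=\sum_iD_i1_B$ is nonnegative on $B$ and nonpositive off $B$, so $(h^r-t^r)w\ge0$ everywhere. By Lemmas~\ref{lem:second} and~\ref{lem:weights},
\[
 \frac{t^r\ell\,\P(B)}7\le t^r\E w\le\E h^rw\le\sqrt{\frac{2r(\ell+1)}{\eta}}\;\E h^r .
\]
This gives~\eqref{eq:level}, since $\frac{2(\ell+1)}{\eta\ell^2}\le\frac8{3\eta\ell}\le\frac4{1+\eta\ell}$.

If $\ell\ge k$, the theorem follows at once. If $\ell<k$, use $\P(A\cap B)\le\P(A)=s^{\ell-k}\P(B)$ together with
\[
 \frac{1+\eta k}{1+\eta\ell}\le1+k-\ell\le s^{2(k-\ell)}.\qedhere
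\]
\end{proof}

\section{The upper bound on agreement}

We use the same hypercontractive inequality as~\cite{CMN}. It is due to Bonami~\cite{Bon} for $s=2$ and to Oleszkiewicz~\cite{Ole} in general; see also Wolff~\cite{Wol} for the passage from two-point spaces to larger ones.

\begin{theorem}\label{thm:hyper}
Let $1<p<2$, and let $\sigma>0$ be given by
\[
 \sigma^2=\frac{m^{2-2/p}-1}{m-m^{1-2/p}}\quad(s\ge3),\qquad \sigma^2=p-1\quad(s=2).
\]
Then $\|T_\sigma f\|_2\le\|f\|_p$ for every $f:[s]^n\to\R$.
\end{theorem}

From now on we fix the conjugate exponents
\[
 p=\frac2{1+\theta},\qquad q=\frac2{1-\theta}.
\]
For $s\ge3$ we then have $\sigma^2=(mz-1)/(m-z)$ with $z=m^{-\theta}$, and~\eqref{eq:mtheta} gives $\sigma^2=\rho$. The same holds for $s=2$. By duality and composition,
\begin{equation}\label{eq:hc}
 \|T_\tau g\|_q\le\|g\|_2,\qquad\|T_\rho f\|_q\le\|f\|_p .
\end{equation}

Fix a set $A$ with $\P(A)=\mu=s^{-k}$. Theorem~\ref{thm:upper} is the statement that
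\begin{equation}\label{eq:target}
 \P_\eps(X,Y\in A)\le1600\,\mu^{2/p}(1+\eps k/s)^{-1/q}.
\end{equation}
We will pass from tail bounds to expectations as follows. If $G\ge0$ and $t^q\,\P(A\cap\{G>t\})\le D^q$ for all $t>0$, then
\begin{equation}\label{eq:integrate}
 \E1_AG\le\int_0^\infty\min\{\mu,(D/t)^q\}\,dt=pD\mu^{1/p}\le2D\mu^{1/p}.
\end{equation}

\subsection{Large noise}

Here we use Theorem~\ref{thm:anti} twice, with $r=q$. Each use gains a factor of order $(1+k/s)^{-1/(2q)}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\eps\ge1/20$]
Let $f\ge0$ be nonzero, and put $h=T_\rho f$. Then $h$ is a sum of product functions, indexed by the points $y$ with $f(y)>0$. The $i$th factor of the term indexed by $y$ is proportional to $S_\rho v$, where $v=s1_{\{y_i\}}$. Also, for fixed $x$ and $i$, the function $b\mapsto h(x^{i,b})$ is proportional to $S_\rho u$ for some $u\ge0$ with $\E u=1$.

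Both $u$ and $v$ have mean $1$ and are bounded by $s$. Hence $S_\rho u,S_\rho v\ge\eps$ and $\|u\|_p,\|v\|_p\le s^{1/q}$. By H\"older's inequality and~\eqref{eq:hc}, the left side of~\eqref{eq:hyp} with $r=q$ is at most
\[
 \eps^{-q}\,\E\,(S_\rho u)^{q-1}S_\rho v\le\eps^{-q}\|S_\rho u\|_q^{q-1}\|S_\rho v\|_q\le\eps^{-q}s .
\]
So Theorem~\ref{thm:anti} applies with $\eta=\eps^q/s$, and~\eqref{eq:integrate} gives
\begin{equation}\label{eq:once}
 \E1_AT_\rho f\le\Gamma\mu^{1/p}\|T_\rho f\|_q,
 \qquad\text{where}\quad \Gamma^2=4\Big(\frac{196q}{1+\eps^qk/s}\Big)^{1/q}.
\end{equation}
Take the supremum over $f\ge0$ with $\|f\|_p=1$. By~\eqref{eq:hc} and duality, $\|T_\rho1_A\|_q\le\Gamma\mu^{1/p}$. Now apply~\eqref{eq:once} again, with $f=1_A$, to obtain
\[
 \P_\eps(X,Y\in A)\le\Gamma^2\mu^{2/p}.
\]
Since $q\ge2$, we have $(196q)^{1/q}\le20$. Also $1+\eps^qk/s\ge\eps^q(1+\eps k/s)$. Thus $\Gamma^2\le80\eps^{-1}(1+\eps k/s)^{-1/q}$, which proves~\eqref{eq:target}.
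\end{proof}

\subsection{Small noise}

As $\eps\to0$, the preceding argument gives about $\eps^2k/s$ where we need $\eps k/s$. We will instead bound $(T_\tau g)^q$ pointwise by a sum of product functions, and apply Theorem~\ref{thm:anti} to that sum with $r=1$.

Assume in this subsection that $\eps\le1/20$. By Lemma~\ref{lem:param},
\[
 q-2\le\eps/\rho\le1.06\,\eps,\qquad(q-2)\ln s=q\theta\ln s\le q\ln(1/\rho)\le2.2\,\eps .
\]
Therefore
\[
 \ln\Big(\frac q2(10s)^{q-2}\Big)\le(q-2)\Big(\frac12+\ln10\Big)+2.2\,\eps\le6\eps\le\ln(1+9\eps),
\]
and so
\begin{equation}\label{eq:numerics}
 \frac q2(10s)^{q-2}\le1+9\eps\le\frac32 .
\end{equation}

If we took $v=u$ in the next lemma, it would be the one-coordinate case of~\eqref{eq:hc}. The lemma says that the inequality survives when $v$ is kept away from zero.

\begin{lemma}\label{lem:one}
Let $u:[s]\to[0,\infty)$ be nonzero, and let $v=\max\{u,\E u/10\}$. Then $\max v\le10s\min v$, and
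\[
 \E\Big[u^qv^{1-q}\,S_\tau\big((S_\tau v)^{q-1}\big)\Big]\le\|u\|_2^q .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\E u=1$. Then $1/10\le v\le s$, which proves the first claim. Put $H=S_\tau((S_\tau v)^{q-1})$. By Jensen's inequality and~\eqref{eq:numerics},
\[
 H\ge(S_\rho v)^{q-1}\ge\Big(\frac{1+9\eps}{10}\Big)^{q-1}\ge\frac1{10}\cdot\frac q2\,s^{q-2}.
\]
At points where $u\ne v$ we have $v=1/10$. So at every point,
\[
 (v-u^qv^{1-q})H\ge\frac{v^2-u^2}{v}\,H\ge\frac q2\,s^{q-2}(v^2-u^2).
\]
Take expectations, and use $\|v\|_2\le s$ and the convexity of $z\mapsto z^{q/2}$:
\[
 \E vH-\E u^qv^{1-q}H\ge\frac q2\|v\|_2^{q-2}\big(\|v\|_2^2-\|u\|_2^2\big)\ge\|v\|_2^q-\|u\|_2^q .
\]
Finally, $\E vH=\|S_\tau v\|_q^q\le\|v\|_2^q$ by~\eqref{eq:hc}.
\end{proof}

Call a product function \emph{admissible} if each of its factors satisfies $\E\phi_i\le(30s/\eps)\min\phi_i$. A nonempty sum of admissible product functions satisfies~\eqref{eq:hyp} with $r=1$ and $\eta=\eps/(30s)$.

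\begin{lemma}\label{lem:majorant}
For every $g:[s]^n\to[0,\infty)$ there is a finite sum $F$ of admissible product functions such that
\[
 (T_\tau g)^q\le F\qquad\text{and}\qquad\E F\le\|g\|_2^q .
\]
\end{lemma}

\begin{proof}
If $g=0$, take the empty sum. Otherwise we use induction on $n$, taking $F=g^q$ when $n=0$. For $y\in[s]$, let $g_y=g(y,\cdot)$, let $F_y$ be the function that the induction hypothesis provides for $g_y$, and let $u(y)=\|g_y\|_2$. Then $\|u\|_2=\|g\|_2$. Let $v$ be as in Lemma~\ref{lem:one}, and let $K(a,y)=\tau1_{\{a=y\}}+(1-\tau)/s$ be the kernel of $S_\tau$.

For $a\in[s]$ and $x\in[s]^{n-1}$, H\"older's inequality gives
\begin{align*}
 \big(T_\tau g(a,x)\big)^q&=\Big(\sum_yK(a,y)\,T_\tau g_y(x)\Big)^q\\
 &\le\sum_y\big(S_\tau v(a)\big)^{q-1}K(a,y)\,v(y)^{1-q}F_y(x)=:F(a,x).
\end{align*}
Since $\E F_y\le u(y)^q$ and $K$ is symmetric, Lemma~\ref{lem:one} shows that $\E F\le\|u\|_2^q$.

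It remains to check the new factors $\phi(a)=(S_\tau v(a))^{q-1}K(a,y)$. We have $\E_aK(a,y)=1/s$, $K\ge(1-\tau)/s$ and $1-\tau\ge\eps/2$. Hence, by~\eqref{eq:numerics},
\[
 \frac{\E\phi}{\min\phi}\le\frac{(10s)^{q-1}}{1-\tau}\le\frac{30s}{\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\eps\le1/20$]
Let $g\ge0$ with $\|g\|_2=1$, and let $F$ be given by Lemma~\ref{lem:majorant}. Apply Theorem~\ref{thm:anti} to $F$, with $r=1$ and $\eta=\eps/(30s)$. For every $t>0$,
\[
 t^q\,\P(A\cap\{T_\tau g>t\})\le t^q\,\P(A\cap\{F>t^q\})\le14(1+\eta k)^{-1/2}.
\]
By~\eqref{eq:integrate}, $\E\,gT_\tau1_A=\E1_AT_\tau g\le2\cdot14^{1/q}(1+\eta k)^{-1/(2q)}\mu^{1/p}$. Taking the supremum over $g$ and squaring, we get
\[
 \P_\eps(X,Y\in A)=\|T_\tau1_A\|_2^2\le56\sqrt{30}\;\mu^{2/p}(1+\eps k/s)^{-1/q}.
\]
This proves~\eqref{eq:target}.
\end{proof}

\section{Hamming spheres and balls}

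We now prove Theorem~\ref{thm:lower}. Suppose first that $s\ge3$. For $j\ge1$, let $n=sj$ and
\[
 A_j=\big\{x\in[s]^{n}:\#\{i:x_i\ne0\}=j\big\}.
\]
This sphere has radius $n/s$, far below the typical distance $n(s-1)/s$. The balls that were shown to do badly in~\cite{CMN} have radius within $O(\sqrt n)$ of the typical distance.

We compare $A_j$ with the typical sphere $B_j$, which consists of the strings in $[s]^n$ with exactly $j$ zeros. Put $d=n-2j=(s-2)j$ and $b_j=\P(B_j)$. Counting strings, and using the standard Stirling bounds for the binomial distribution at its mean, we have
\begin{equation}\label{eq:volume}
 \P(A_j)=m^{-d}\,b_j,\qquad\frac1{3\sqrt j}\le b_j\le\frac1{2\sqrt j}.
\end{equation}

\begin{lemma}\label{lem:sphere}
For every $j\ge1$,
\[
 \Lambda(A_j)\ge\frac18\,\P(A_j)^\theta(1+\eps j)^{-(1-\theta)/2}.
\]
\end{lemma}

\begin{proof}
Record in each coordinate only whether $X_i$ and $Y_i$ vanish. Both vanish with probability $(1+m\rho)/s^2$, and neither vanishes with probability $m(m+\rho)/s^2$. The two remaining outcomes are equally likely. By~\eqref{eq:mtheta}, the ratio of the first probability to the second is $m^{-1-\theta}$.

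Exchanging ``zero'' and ``nonzero'' is a bijection from the records with $X,Y\in A_j$ to those with $X,Y\in B_j$. In a record of the first kind, the coordinates where both vanish outnumber those where neither vanishes by exactly $d$. Hence
\[
 \P_\eps(X,Y\in A_j)=m^{-(1+\theta)d}\,\P_\eps(X,Y\in B_j).
\]
Together with~\eqref{eq:volume}, this gives
\begin{equation}\label{eq:flip}
 \Lambda(A_j)=\Big(\frac{\P(A_j)}{b_j}\Big)^\theta\Lambda(B_j)\ge\P(A_j)^\theta(1+\eps j)^{\theta/2}\Lambda(B_j).
\end{equation}

Given $X\in B_j$, the number of zeros of $Y$ is a sum of independent Bernoulli variables, of which $j$ have mean $1-\eps m/s$ and $mj$ have mean $\eps/s$. The sum has mean $j$ and variance at most $2\eps j$. By a theorem of Darroch~\cite{Dar}, if a sum of independent Bernoulli variables has an integer mean, then the mean is a most likely value. By Chebyshev's inequality, probability at least $3/4$ is carried by at most $4\sqrt{2\eps j}+1\le6\sqrt{1+\eps j}$ values. So $\Lambda(B_j)\ge\frac18(1+\eps j)^{-1/2}$, and the lemma follows from~\eqref{eq:flip}.
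\end{proof}

To reach a prescribed measure, we append a few coordinates on which the trivial protocol is used.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $s\ge3$]
Let $A_0$ be the one-point space $[s]^0$, with $b_0=1$. The bound of Lemma~\ref{lem:sphere} holds for $j=0$ as well. Write $\P(A_j)=s^{-k_j}$, so that
\[
 k_j=(s-2)j\log_sm+\log_s(1/b_j).
\]
Since $(1-2/s)\log_sm\ge\frac13\log_32>\frac15$, we have $k_j\ge sj/5$. Since $b_j/b_{j+1}\le3$ by~\eqref{eq:volume}, we have $k_{j+1}-k_j\le s-1$.

Let $j$ be the largest index with $k_j\le k$, let $l=\lceil k-k_j\rceil\le s-1$, and take $A=A_j\times\{0\}^l$. Then $\P(A)=s^{-k'}$ with $k'=k_j+l\in[k,k+1)$, and the number of coordinates is $sj+l\le5k'$. By Lemma~\ref{lem:param},
\[
 \kappa^l=s^{-\theta l}e^{-\Delta l}\ge s^{-\theta l}(1-1/s)^{s-1}\ge s^{-\theta l}/e .
\]
Using Lemma~\ref{lem:sphere} and $j\le5k'/s$, we conclude that
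\[
 \Lambda(A)=\kappa^l\Lambda(A_j)\ge\frac{\Phi(k')}{8e\sqrt5}\ge\frac{\Phi(k')}{50}.\qedhere
\]
\end{proof}

For $s=2$ the right sets are the Hamming balls of~\cite{BM}. It only remains to keep track of the polynomial factor.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $s=2$]
If $k\le1$, take $A=\{x:x_1=0\}$, for which $k'=1$ and $\Lambda(A)\ge1/2$. Suppose then that $k>1$. Let $Q$ be the standard normal tail function, and recall that
\begin{equation}\label{eq:mills}
 \frac1{\sqrt{2\pi}}\cdot\frac{e^{-t^2/2}}{1+t}\le Q(t)\le\frac{e^{-t^2/2}}{1+t}\qquad(t\ge0).
\end{equation}
Put $k_*=k+1/2$, and choose $t>0$ with $Q(t)=2^{-k_*}$. Then $t^2\le2k_*$. Let $A\subset[2]^n$ consist of the strings with at least $(n+t\sqrt n)/2$ zeros. By the central limit theorem, as $n\to\infty$,
\[
 \P(A)\to2^{-k_*},\qquad\Lambda(A)\to\P\big(\rho Z+\sqrt{1-\rho^2}\,Z'\ge t\;\big|\;Z\ge t\big),
\]
where $Z$ and $Z'$ are independent standard normal variables. Since $(1-\rho)/\sqrt{1-\rho^2}=\sqrt\theta$, the second limit is at least $Q(t\sqrt\theta)$. By~\eqref{eq:mills},
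\[
 Q(t\sqrt\theta)\ge\frac{Q(t)^\theta(1+t)^\theta}{\sqrt{2\pi}\,(1+t\sqrt\theta)}
 \ge\frac{Q(t)^\theta}{\sqrt{2\pi}}\,(1+t\sqrt\theta)^{-(1-\theta)}
 \ge\frac{\Phi(k_*)}{\sqrt{10\pi}}.
\]
The last step uses $\theta\le\eps$, which gives $(1+t\sqrt\theta)^2\le5(1+\eps k_*/2)$. As $\Phi$ is continuous and $\sqrt{10\pi}<50$, every sufficiently large $n$ gives a set with the required properties.
\end{proof}

\end{document}
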